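# A complexity dichotomy for dominating induced matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a minimum-weight dominating induced matching can be found in polynomial time in $F$-free graphs whenever every component of $F$ is a path or a subdivided claw. This proves a conjecture of Hertz, Lozin, Ries, Zamaraev and de Werra. Together with a known hardness result, it determines the complexity of the problem in every class defined by finitely many forbidden induced subgraphs. For $P_t$-free graphs we also count dominating induced matchings in time $f(t)\,n^{O(1)}$.

## 1. Introduction

A *dominating induced matching* (DIM), or *efficient edge dominating set*, of a graph $G$ is a matching $M$ such that every edge outside $M$ meets exactly one edge of $M$. Equivalently, it is a partition of $V(G)$ into an independent set and a set inducing a 1-regular graph. Deciding whether a DIM exists is NP-complete [13]. For general graphs, Xiao and Nagamochi [17] gave a $1.1467^n n^{O(1)}$-time algorithm, and a recent preprint [5] derives a $2^{o(n)}$ bound. Most work on the problem asks in which hereditary classes it is polynomial.

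A graph is *$F$-free* if it has no induced subgraph isomorphic to $F$. It is *$\mathcal F$-free* if it is $F$-free for all $F\in\mathcal F$. Let $P_t$ be the path on $t$ vertices. Let $S_{i,j,k}$ consist of three paths of lengths $i,j,k\ge0$ that share one end. Let $\mathcal S$ be the class of graphs whose components all have the form $S_{i,j,k}$.

Cardoso, Korpelainen and Lozin [4] proved that if a finite set $\mathcal F$ contains no member of $\mathcal S$, then the problem is NP-complete on $\mathcal F$-free graphs. Hertz, Lozin, Ries, Zamaraev and de Werra [14, Conjecture 1] conjectured that it is polynomial in every other case.

**Previous results.** The conjecture has been verified one forbidden graph at a time:

| Forbidden graph | Polynomial algorithm |
|---|---|
| $S_{1,1,1}$ | Cardoso, Korpelainen and Lozin [4] |
| $S_{1,2,3}$ | Korpelainen, Lozin and Purcell [15] |
| $S_{2,2,2}$ | Hertz, Lozin, Ries, Zamaraev and de Werra [14] |
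| $P_7,\ P_8,\ P_9,\ P_{10}$ | Brandstädt and Mosca [3] |
| $S_{1,2,4},\ S_{2,2,3},\ S_{1,1,5}$ | Brandstädt and Mosca [3] |

To our knowledge it was open already for $P_{11}$ and for $S_{2,2,4}$. For $P_t$-free graphs, quasi-polynomial time follows from [12] by the usual reduction to independent sets in the square of the line graph.

**New results.** We prove the whole conjecture, with weights.

**Theorem 1.** *Let $F\in\mathcal S$. There is a deterministic polynomial-time algorithm that, given an $F$-free graph with integer edge weights of arbitrary sign, finds a DIM of minimum weight or reports that none exists. The exponent of the running time is polynomial in $|V(F)|$.*

With the hardness result of [4], this gives the dichotomy.

**Corollary 2.** *Let $\mathcal F$ be a finite set of graphs. Deciding whether an $\mathcal F$-free graph has a DIM is in P if $\mathcal F\cap\mathcal S\ne\emptyset$, and is NP-complete otherwise.*

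When a path is excluded, a separate argument gives more. It also covers partitions into a 0-regular and an $r$-regular graph, a case of the extension proposed at the end of [17].

**Theorem 3.** *There is a function $f$ such that, for all $t,r\ge1$, the partitions of an $n$-vertex $P_t$-free graph into an independent set and a set inducing an $r$-regular graph can be counted in time $f(t,r)\,n^{O(r)}$. For $r=1$, one can count the DIMs and find one of minimum weight with $f(t,1)\,n^{O(1)}$ arithmetic operations.*

Theorem 1 itself does not extend to counting, which is #P-hard on $S_{3,3,3}$-free graphs (Section 7).

**Method.** The two sides of a DIM partition alternate around every 4-cycle, and vertices known to lie on the independent side can be deleted. So after we branch on a vertex, every 4-cycle through it loses another vertex. The vertices on which we branch therefore span a sparse graph, however dense the input is. We use this to show that a *constant* number of binary branchings splits the instance into pieces of at most half the size, which interact through a matching problem. Constant branching and logarithmic recursion depth give polynomial time.

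Our structural tool is a theorem of Bourneuf, Masaříková, Nadara and Pilipczuk [2] on the extended strip decompositions of Chudnovsky and Seymour [8]. Reductions to matching appear in [14] for DIMs and in [6] for independent sets. The strategy in Section 4 is an adaptive counterpart of arguments for graphs without large bicliques, due to Lozin and Razgon [16], Abrishami et al. [1], and Chudnovsky and Rzążewski [7]. In particular, [7] also applies the theorem of [2] repeatedly and separates the resulting sets by hitting short paths. Those papers exclude a biclique, and we cannot.

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two sets are *anticomplete* if they are disjoint and no edge joins them. Cycles need not be induced. We write $[\mathcal P]$ for 1 if the statement $\mathcal P$ holds and for 0 otherwise.

## 2. Colourings

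Colour the vertices of a graph black and white. The *type* of a white vertex is the symbol $\circ$. The type of a black vertex is its number of black neighbours.

An *instance* $(G,L,w)$ consists of a graph $G$, lists $L(v)\subseteq\{\circ,0,1\}$ and integer vertex weights $w$. A colouring is *valid* if the white vertices are independent and the type of each vertex $v$ lies in $L(v)$. Its *cost* is the total weight of the black vertices. The *optimum* is the least cost of a valid colouring, or $+\infty$ if there is none.

If all lists are $\{\circ,1\}$, valid colourings correspond bijectively to DIMs. Given edge weights $c$, put $w(v)=\sum_{e\ni v}c(e)$. Edges of a DIM $M$ have two black ends and all other edges have one, so the colouring of $M$ costs $c(E(G))+c(M)$. It therefore suffices to compute optima of instances. An optimal colouring is then found by restricting the lists one vertex at a time.

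The following facts are standard; see [14].

**Lemma 4.** *In a valid colouring:*

*(a) the colours alternate around every 4-cycle;*

*(b) every triangle has exactly one white vertex, and every edge with exactly one end in the triangle has ends of different colours.*

*Proof.* A black vertex has at most one black neighbour, so every cycle contains a white vertex. On a 4-cycle, the two neighbours of that vertex are black, and hence the fourth vertex is white. In a triangle, the other two vertices are black and adjacent, so all their other neighbours are white. All neighbours of the white vertex are black. ∎

A vertex $v$ that is white in every valid colouring can be eliminated. If $\circ\notin L(v)$, the optimum is $+\infty$. Otherwise delete $v$ and remove $\circ$ from the lists of its neighbours. This preserves the optimum.

Call a graph *tidy* if its triangles are pairwise vertex-disjoint. If two triangles share exactly one vertex, that vertex is white, since otherwise it has a black neighbour in each. If triangles $uab$ and $vab$ share an edge, then $a$ and $b$ have the same colour by Lemma 4(a), so both are black and $u$ is white. By repeated elimination **we may assume that $G$ is tidy**. Tidy graphs contain no $K_4$, and their induced subgraphs are tidy.

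## 3. Frames

Let $G$ be tidy and let $U\subseteq V(G)$. A *frame on $U$* consists of the following two families, which may be empty.

- *Cells.* Each cell is a nonempty set $\Delta\cap U$, where $\Delta$ is a triangle of $G$. Distinct cells are disjoint. Their vertices are called *ports*.
- *Links.* These are pairwise disjoint pairs of ports. The two ports of a link lie in different cells.

The *pieces* are the vertex sets of the components obtained from $G[U]$ by deleting all ports. For a piece $D$, put $\partial D=N(D)\cap U$. We require:

- **(F1)** Two adjacent ports lie in the same cell or form a link.
- **(F2)** For every piece $D$, the set $\partial D$ is empty, or is contained in a cell, or is a link.

A frame is *balanced* if every piece has at most $|V(G)|/2$ vertices.

We use two immediate properties.

- *Restriction.* A balanced frame on $U$ gives one on any $U'\subseteq U$. Intersect the cells with $U'$, drop the empty ones, and keep the links contained in $U'$.
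- *Extension.* A frame on a component of $G[U]$ is also a frame on $U$, with the other components as additional pieces.

### 3.1 Using a frame

**Lemma 5.** *Let $(G,L,w)$ be an instance with $G$ tidy and $|V(G)|=n$. Suppose we are given a partition $(W,Z,U)$ of $V(G)$ with $|Z|\le k$, where $k\ge1$, and a frame on $U$. The least cost of a valid colouring with $W$ white and $Z$ black can be computed with $n^{O(k)}$ operations, using, for each piece $D$, the optima of at most $2^{k+3}$ instances on $G[D\cup Z]$.*

*Proof.* Consider only colourings with $W$ white and $Z$ black. We may assume that $W$ is independent and that $\circ\in L(v)$ for all $v\in W$, since otherwise the answer is $+\infty$.

Call the cells and pieces *units*. They partition $U$. A *plan* $\pi$ assigns to each $z\in Z$ a unit or the symbol $\bot$, subject to
$$|N(z)\cap Z|+[\pi(z)\neq\bot]\in L(z).$$
A colouring *follows* $\pi$ if every $z\in Z$ has exactly $[\pi(z)=A]$ black neighbours in each unit $A$. Every valid colouring follows some plan, and there are at most $(n+1)^k$ plans. We try them all. Fix one.

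By Lemma 4(b), in a valid colouring every edge between two units has ends of different colours. Such edges contribute to no type and cannot violate independence. Hence a colouring is valid and follows $\pi$ if and only if the following conditions hold.

1. Each cell $K$ has at most one white port. A white port $p\in K$ has $\circ\in L(p)$ and no neighbour in $W$. For a black port $p\in K$, its number of black neighbours in $K\cup Z$ lies in $L(p)$. Every $z\in Z$ has exactly $[\pi(z)=K]$ black neighbours in $K$.
2. Adjacent ports in different cells have different colours.
3. For each piece $D$, every edge from $D$ to $W\cup\partial D$ has ends of different colours, and the white vertices of $D$ are independent. The type of each $v\in D$, computed in $G[D\cup Z]$, lies in $L(v)$. Every $z\in Z$ has exactly $[\pi(z)=D]$ black neighbours in $D$.

Once $\partial D$ is coloured, condition 3 for $D$ is an instance on $G[D\cup Z]$. To obtain it, restrict the lists in $D$ as dictated by the neighbours in $W\cup\partial D$. Give each $z\in Z$ weight 0 and the list $\{|N(z)\cap Z|+[\pi(z)=D]\}$. This instance depends only on $\pi^{-1}(D)$ and on the colours of the at most three vertices of $\partial D$. So at most $2^{k+3}$ instances arise for $D$ over all plans together.

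Given their optima, it remains to colour the ports with at most one white port per cell. By (F1) and (F2), the objective is a sum of terms with values in $\mathbb Z\cup\{+\infty\}$, each of which is constant, or depends on one cell, or depends on one link. Replace $+\infty$ by an integer larger than twice the sum of the absolute values of all finite entries of these terms. Infeasibility can then be read off from the minimum.

Let $y_p=[p\text{ is white}]$. A cell term is affine in $y$, because at most one of its variables equals 1. So the objective has the form
$$a_0+\sum_{\text{ports }p}a_py_p+\sum_{\text{links }\{p,q\}}a_{pq}\,y_py_q .$$

Build a multigraph with a node for each cell, for each link, and for each port that lies in no link. Its edges are as follows.

- For each port $p$, an edge $f_p$ of weight $a_p$ joins the cell of $p$ to the link of $p$, or to the node of $p$ if it lies in no link.
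- For each link $\{p,q\}$, an edge $f_{pq}$ of weight $a_p+a_q+a_{pq}$ joins the cells of $p$ and $q$.

Read $f_p$ as "$p$ is white and its partner, if any, is black". Read $f_{pq}$ as "$p$ and $q$ are both white". Ports not declared white are black. This is a bijection between the matchings of the multigraph and the port colourings with at most one white port per cell. The weight of a matching equals the objective minus $a_0$. A minimum-weight matching can be found in polynomial time [10]. ∎

### 3.2 Finding a frame after deleting neighbourhoods

An *extended strip decomposition* of a graph $G'$ consists of:

- a simple graph $H$;
- a partition of $V(G')$ into possibly empty *atoms* $\eta(x)$, $\eta(xy)$, $\eta(xyz)$, indexed by the vertices, edges and triangles of $H$;
- two *interfaces* $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$ for every edge $xy$ of $H$.

For distinct edges $xy$ and $xz$, every vertex of $\eta(xy,x)$ must be adjacent to every vertex of $\eta(xz,x)$. Moreover, every edge of $G'$ between distinct atoms must join

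- **(E1)** some $\eta(xy,x)$ to $\eta(xz,x)$, or
- **(E2)** some $\eta(xy,x)$ to $\eta(x)$, or
- **(E3)** some $\eta(xy,x)\cap\eta(xy,y)$ to $\eta(xyz)$.

For an edge $e=xy$ of $H$, put
$$A_e=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_{z:\ xyz\text{ is a triangle}}\eta(xyz).$$

We use the following consequence of [2, Theorem 3], taken with unit weights.

**Theorem 6** (Bourneuf, Masaříková, Nadara and Pilipczuk). *Given $t\ge1$ and an $S_{t,t,t}$-free graph $G_0$, one can find in polynomial time a set $X$ of at most $3t+11$ vertices and an extended strip decomposition of $G_0-N[X]$ such that all interfaces are nonempty, and every atom and every set $A_e$ has at most $|V(G_0)|/2$ vertices.*

**Lemma 7.** *Let $G$ be tidy and let $G[U]$ be $S_{t,t,t}$-free. In polynomial time one can find $X\subseteq U$ with $|X|\le3t+17$ and a balanced frame on $U\setminus N[X]$.*

*Proof.* Let $n=|V(G)|$. Apply Theorem 6 to $G[U]$. This gives a set $X_0$ and a decomposition $(H,\eta)$ of $G'=G[U\setminus N[X_0]]$.

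*Cells.* Since $G$ has no $K_4$, the graph $H$ has maximum degree at most 3. If $x$ has degree 3, tidiness forces its three interfaces to be singletons. They form a triangle $\Delta_x$. Different vertices of degree 3 give different triangles, since they share at most one edge of $H$. These triangles are therefore disjoint. They are our cells.

*Links.* Partition $E(H)$ into *threads*: the classes of the equivalence relation generated by sharing a vertex of degree 2. A thread is a path or a cycle $x_0e_1x_1\cdots e_qx_q$ in which $x_1,\dots,x_{q-1}$ have degree 2.

For a thread $R$, let $V_R$ be the union of the atoms of

- the edges of $R$,
- the vertices of degree at most 2 on $R$, and
- the triangles of $H$ that have a vertex of degree 2 on $R$.

The sets $V_R$ are pairwise disjoint, because adjacent vertices of degree 2 lie on the same thread. Each port lies in one of them. Each $V_R$ contains at most two ports, and these lie in $\eta(e_1)\cup\eta(e_q)$. If $V_R$ contains two ports from different cells, make them a link.

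*The frame conditions.* An edge of type (E1) or (E2) with $\deg x\le2$ lies within one set $V_R$. So does every edge of type (E3). Indeed, in (E3) the vertices $x$ and $y$ cannot both have degree 3, since $\Delta_x\cap\Delta_y=\emptyset$. Every other edge between distinct atoms lies in some $\Delta_x$ or joins $\Delta_x$ to $\eta(x)$. In particular,
$$\text{only the ports in }V_R\text{ can have neighbours in }V(G')\setminus V_R.\tag{1}$$

This description of the edges gives (F1). It also shows that every piece $D$ is of one of two kinds.

- $D$ lies in some $V_R$, and $\partial D$ consists of ports of $V_R$.
- $D$ lies in a single atom outside all the sets $V_R$, and $\partial D$ is empty or lies in one cell.

So (F2) holds. If this frame is balanced, return it with $X=X_0$.

*The unbalanced case.* Otherwise $|V_R|>n/2$ for some thread $R=x_0e_1x_1\cdots e_qx_q$. The sets $Y_i=\eta(e_i)\cup\eta(x_i)$, for $1\le i\le q$, are pairwise disjoint. Choose $j$ with
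$$\sum_{i<j}|Y_i|\le n/2\qquad\text{and}\qquad\sum_{i>j}|Y_i|\le n/2.$$
Obtain $X$ from $X_0$ by adding one vertex from each interface of $e_1$, $e_j$ and $e_q$. We claim that every component of $G[U\setminus N[X]]$ has at most $n/2$ vertices. The frame with no cells is then balanced.

Suppose that a component $C$ is larger. Let $e=xy$ be one of the three chosen edges. Every neighbour of $A_e$ in $G'$ lies in an interface of another edge at $x$ or at $y$, and hence in $N[X]$. Since $|A_e|\le n/2$, it follows that $C$ is disjoint from $A_e$. In particular, $C$ contains no port of $V_R$. But $C$ meets $V_R$, as both have more than $n/2$ vertices. So $C\subseteq V_R$ by (1).

A triangle of $H$ with a vertex of degree 2 on $R$ contains every edge of $R$, so its atom lies in $A_{e_1}$. Therefore
$$C\subseteq\bigcup_{1<i<j}Y_i\ \cup\ \bigcup_{j<i<q}Y_i .$$
These two unions are anticomplete, and each has at most $n/2$ vertices. This contradicts the choice of $C$. ∎

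## 4. The branching game

The set $N[X]$ in Lemma 7 can be large, whereas Lemma 5 allows only a bounded number of black vertices outside the frame. This section closes that gap.

Fix $t\ge1$ and put
$$T=S_{t,t,t},\qquad b=3t+17,\qquad m=16b^8.$$
Write $tT$ for the disjoint union of $t$ copies of $T$. Let $G$ be a tidy $tT$-free graph on $n$ vertices.

The game starts with $U=V(G)$. In each round the player chooses a nonempty set $Q\subseteq U$ with $|Q|\le b$, called a *query*. An adversary colours $Q$ arbitrarily. We then remove $Q$ from $U$. In addition, for every $v\in Q$ and every 4-cycle $v\,a\,u\,a'$ of $G$:

- if $v$ was coloured white, we remove $u$;
- if $v$ was coloured black, we remove $a$ and $a'$.

If the answers agree with a valid colouring, these additional vertices are white in it, by Lemma 4(a).

**Proposition 8.** *There is a number $\rho=t^{O(1)}$ and a strategy with which the player, whatever the answers, stops after at most $\rho$ rounds and outputs a balanced frame on the current set $U$. Each move can be computed in time $n^{O(t)}$.*

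Queries are pairwise disjoint. The key fact is that few pairs of them are adjacent.

**Lemma 9.** *Let $\mathcal A$ and $\mathcal B$ be disjoint families of $m$ queries each, from one play of the game. If $A\in\mathcal A$ and $B\in\mathcal B$ are chosen uniformly and independently, then an edge joins them with probability at most $1/(2b^2)$. Consequently, for $p\le2b$, any $pm$ queries include $p$ pairwise anticomplete ones.*

*Proof.* No 4-cycle has its vertices in four different queries. Indeed, the earliest of those queries would remove a second vertex of the cycle from $U$, and that vertex could not be queried later.

Number the vertices within each query. For $1\le i,j\le b$, form a bipartite graph on $\mathcal A\cup\mathcal B$ by joining $A$ to $B$ when the $i$-th vertex of $A$ is adjacent to the $j$-th vertex of $B$. This graph has no 4-cycle, so
$$\sum_{A\in\mathcal A}\binom{\deg A}{2}\le\binom m2 .$$
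By convexity it has at most $m^{3/2}+m\le2m^{3/2}$ edges. Summing over $i$ and $j$, the probability is at most $2b^2/\sqrt m=1/(2b^2)$.

For the last statement, split the queries into $p$ families of size $m$ and choose one query at random from each. The union bound applies because $\binom p2<2b^2$. ∎

*Proof of Proposition 8.* At most one component of $G[U]$ has more than $n/2$ vertices. When it exists, call its vertex set $C$. This set can only shrink during the game.

The player stores some balanced frames, and stops as soon as one of the following holds.

- There is no such component. She outputs the frame with no cells.
- $C$ is contained in the ground set of a stored frame. She restricts that frame to $C$, extends it to $U$, and outputs it.

In both cases the output is balanced. Until she stops, she plays the following four phases.

**Phase 1: remove the copies of $T$.** While $G[U]$ contains an induced copy of $T$, query its vertex set. Since $G$ is $tT$-free, Lemma 9 shows that this takes fewer than $tm$ rounds.

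Let $G_1$ be the graph $G[U]$ at the end of this phase. It is $T$-free and contains all later queries.

**Phase 2: collect frames.** Let $\nu=(3t+1)m$. For $i=1,\dots,\nu$, apply Lemma 7 to the current set $U$, which we call $U_i$. This gives a set $X_i$ and a balanced frame on $U_i\setminus N[X_i]$. Store the frame and query $X_i$. (If $X_i$ is empty, the stopping rule applies.)

Call a vertex of $X_1\cup\dots\cup X_\nu$ *live* if it has a neighbour in the current set $C$. A vertex that is not live never becomes live again. From now on $C\subseteq U_i\setminus X_i$ for every $i$. If $X_i$ had no live vertex, then $C\subseteq U_i\setminus N[X_i]$ and the player would stop. Thus
$$\text{as long as the game continues, every }X_i\text{ contains a live vertex.}\tag{2}$$

**Phase 3: remove long induced paths from these sets.** While there is an induced path $vu_1\cdots u_t$ with $v\in X_1\cup\dots\cup X_\nu$ and $u_1,\dots,u_t\in U$, query $\{u_1,\dots,u_t\}$.

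If $3m$ such queries were made for the same $v$, three of them would be pairwise anticomplete by Lemma 9. Together with $v$ they would induce $T$ in $G_1$. So this phase takes at most $3mb\nu$ rounds.

At any later time, let $v$ and $v'$ be distinct live vertices. A *connector* for them is a shortest path in $G[C]$ from $N(v)\cap C$ to $N(v')\cap C$. It is an induced path, $v$ is adjacent only to its first vertex, and $v'$ is adjacent only to its last vertex. Since Phase 3 has ended, it has fewer than $t$ vertices. Its vertex set is therefore a legal query.

**Phase 4: query connectors.** Partition $\{1,\dots,\nu\}$ into sets $I_x$ of size $m$, one for each $x\in V(T)$. The player makes repeated *attempts*.

At the start of an attempt, she uses (2) to choose a live vertex $v_i\in X_i$ for every $i$. Then, for each edge $xy$ of $T$ and each $(i,j)\in I_x\times I_y$ in turn, she queries a connector $Q_{ij}$ for $v_i$ and $v_j$ in the current set $C$. If some $v_i$ ceases to be live before all these queries have been made, she abandons the attempt and starts another.

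An attempt takes at most $3tm^2$ rounds. Each abandoned attempt loses a live vertex, so at most $b\nu$ attempts are abandoned.

*No attempt can be completed.* Suppose that one is. Choose $i(x)\in I_x$ uniformly and independently for all $x\in V(T)$. Regard the $6t+1$ vertices and edges of $T$ as subsets of $V(T)$ of size one or two. Assign a query to each of them by
$$B_{\{x\}}=X_{i(x)},\qquad B_{\{x,y\}}=Q_{i(x)i(y)}.$$

Let $\alpha$ and $\beta$ be two of these subsets, neither contained in the other. Pick $x\in\alpha\setminus\beta$ and $y\in\beta\setminus\alpha$, and condition on $i(z)$ for all $z\notin\{x,y\}$. Then $B_\alpha$ and $B_\beta$ are independent uniform members of two disjoint families of $m$ queries. By Lemma 9, an edge joins them with probability at most $1/(2b^2)$.

There are at most $\binom{6t+1}{2}<2b^2$ such pairs $\alpha,\beta$. So for some choice of the indices, $B_\alpha$ and $B_\beta$ are anticomplete for all of them. For this choice, the vertices $v_{i(x)}$ and the connectors $Q_{i(x)i(y)}$ induce a subdivision of $T$ in $G_1$. Every subdivision of $T$ contains $T$ as an induced subgraph, a contradiction.

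The player therefore stops within
$$\rho=tm+\nu+3mb\nu+3tm^2(b\nu+1)=t^{O(1)}$$
rounds. Each move needs only Lemma 7, shortest paths, or exhaustive search over sets of at most $3t+1$ vertices. ∎

## 5. Proof of Theorem 1

Let $t=|V(F)|$. Then $F$ is an induced subgraph of $tS_{t,t,t}$. By Section 2, it suffices to compute the optimum of an instance $(G,L,w)$ in which $G$ is tidy and $tS_{t,t,t}$-free. Put $k=b\rho$ and $n=|V(G)|$.

**Algorithm.** If $n\le6k$, try all colourings. Otherwise:

1. Run the strategy of Proposition 8 against every possible sequence of answers. At most $k$ vertices are queried in any play, so there are at most $2^k$ plays.
2. Each play ends with a set $U$ and a balanced frame on it. Let $Z$ be the set of queried vertices that were coloured black, and let $W=V(G)\setminus(U\cup Z)$.
3. For each play, use Lemma 5 to compute the least cost of a valid colouring with $W$ white and $Z$ black. Solve the required instances recursively. Their graphs are induced subgraphs of $G$, so they are tidy and $tS_{t,t,t}$-free.
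4. Return the least value found.

**Correctness.** Every finite value found is the cost of a valid colouring. Conversely, take an optimal colouring and the play whose answers agree with it. In this colouring $Z$ is black, and $W$ is white by Lemma 4(a). So this play yields the optimum.

**Running time.** Consider a call on $n>6k$ vertices. Each of its recursive calls has at most
$$|D|+k\le n/2+k\le 2n/3$$
vertices. Within one play the pieces are disjoint and nonempty, so $\sum_D(|D|+k)\le(k+1)n$. Hence the recursive calls have at most $2^{2k+3}(k+1)\,n$ vertices in total.

The recursion thus has depth $O(\log n)$, and the total size grows by a factor $2^{O(k)}$ per level. There are $n^{O(k)}$ calls, and each performs $n^{O(k)}$ operations on numbers of polynomial length. Since $k=t^{O(1)}$, the theorem follows. ∎

## 6. Proof of Theorem 3

In this section we allow lists $L(v)\subseteq\{\circ,0,\dots,r\}$, and $G$ need not be tidy. Types, validity and cost are defined as before. We count the valid colourings and compute their least cost. The lists $\{\circ,r\}$ then give the theorem.

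Put $s=r+1$. For $C\subseteq V(G)$, call an edge *rigid in $C$* if it lies in a $K_{s,s}$ subgraph of $G[C]$, not necessarily induced.

Consider a colouring of $C$ in which the white vertices are independent and each black vertex has at most $r$ black neighbours. Every $K_{s,s}$ in $G[C]$ contains a white vertex. The opposite side is then entirely black, and so the first side is entirely white. Hence rigid edges have ends of different colours.

**The recursion.** A call receives a set $W$ of white vertices, a set $Z$ of black vertices, a component $C$ of $G-W-Z$, and a vertex $v\in C$. For each vector $a\in\{0,\dots,r\}^Z$, it returns the number and the least cost of the colourings of $C$ such that:

- every vertex of $C$ has its type in its list;
- no white vertex of $C$ has a white neighbour;
- each $z\in Z$ has exactly $a_z$ black neighbours in $C$.

Initially $W=Z=\emptyset$, and we make one call for each component of $G$, with $v$ arbitrary.

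Let $K$ be the set of vertices reachable from $v$ along edges rigid in $C$. For each of the two colours of $v$, do the following.

1. Propagate the colour through $K$ so that rigid edges have ends of different colours. Let $W'$ be the white part of $K$. Discard the branch if the propagation is contradictory, if $W\cup W'$ is not independent, or if some vertex of $W'$ lacks $\circ$ in its list.
2. Add $W'$ to $W$. If $v$ is black, add it to $Z$.
3. Recurse on every component $C'$ of $G[C\setminus(W'\cup\{v\})]$. As its distinguished vertex choose one with a neighbour in $W'\cup\{v\}$, which exists because $C$ is connected.
4. Combine the tables of the components by convolution: vectors add, counts multiply and costs add. Discard vectors with a coordinate above $r$.
5. If $v$ is black, keep only the entries with $a_v+|N(v)\cap Z|\in L(v)$, and then eliminate the coordinate $a_v$. Add $w(v)$ to the costs and 1 to $a_z$ for each $z\in N(v)\cap Z$, again discarding coordinates above $r$.

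Entries with the same vector, including those from the two branches, are merged by adding counts and minimising costs. This is correct because the colour of $v$ forces $W'$ to be white, and different components then interact only through the numbers of black neighbours of vertices in $Z$.

**The depth is bounded.** We use the theorem of Galvin, Rival and Sands [11]: for all $p$ and $t$ there is $h=h(p,t)$ such that every graph containing a path on $h$ vertices has a $K_{p,p}$ subgraph or an induced $P_t$. Take $p=\max(s,t)$.

Consider a chain of nested calls $(C_1,v_1),\dots,(C_\ell,v_\ell)$, with corresponding sets $K_i$. For $i<\ell$, let $Q_i$ be a shortest path in $G[K_i]$ from $v_i$ to a neighbour of $v_{i+1}$. It is induced, so it has fewer than $t$ vertices. Let $J$ be the subgraph induced by the vertices of $Q_1,\dots,Q_{\ell-1}$.

*The graph $J$ has no $K_{p,p}$ subgraph.* Suppose that $B$ is one, and let $i$ be least such that $Q_i$ meets $B$. Then $B$ lies in $C_i$ and all its edges are rigid in $C_i$. Hence $B$ lies in $K_i$, and one side of $B$ is coloured white in call $i$. That side avoids $C_{i+1}$, so it lies entirely on $Q_i$. But $Q_i$ has fewer than $p$ vertices.

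*Every vertex lies on at most two of the paths $Q_i$.* Suppose that $u\in K_i\cap K_j$ with $i<j$. Since $u$ survived call $i$, it was coloured black there, and all its neighbours along edges rigid in $C_i$ were deleted. An edge rigid in $C_j$ is also rigid in $C_i$. So no edge at $u$ is rigid in $C_j$, and therefore $u=v_j$. This can hold for only one $j$.

Concatenating the paths $Q_i$ thus gives a walk in $J$ that visits each vertex at most twice. It traces a connected subgraph of maximum degree at most 4, which contains the distinct vertices $v_1,\dots,v_{\ell-1}$. If $\ell>4^h$, this subgraph contains a path on $h$ vertices, contradicting the theorem of Galvin, Rival and Sands. So the depth is at most $\lambda=4^h$.

**Running time.** The total size of the sets $C$ at most doubles from one level to the next, so there are at most $2^{\lambda}n$ calls. We always have $|Z|\le\lambda$, so each table has at most $(r+1)^\lambda$ entries. Rigid edges can be found in time $n^{O(r)}$. The total is $f(t,r)\,n^{O(r)}$ operations. ∎

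## 7. Counting is hard when a long claw is excluded

**Proposition 10.** *Counting DIMs is #P-hard on $S_{3,3,3}$-free graphs of maximum degree 3.*

*Proof.* Counting perfect matchings in cubic graphs is #P-hard [9]. Given a cubic graph $\Gamma$, replace each vertex by a triangle with one corner for each incident edge. Replace each edge $e$, with corners $p$ and $q$, by a new path $x_ey_ez_e$ and the edges $px_e$ and $qx_e$. Only the vertices $x_e$ are centres of induced claws, and the leg through $y_e$ has length at most 2. So the resulting graph is $S_{3,3,3}$-free.

In the colouring of a DIM, Lemma 4(b) shows that $p$ and $q$ have the same colour, opposite to that of $x_e$, and that each triangle has one white corner. So the edges with white corners form a perfect matching of $\Gamma$. Conversely, each perfect matching extends to exactly one valid colouring: every $y_e$ is black, and $z_e$ has the colour opposite to $x_e$. ∎

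We have not optimised the exponent in Theorem 1. It remains open whether it can be made independent of $F$, as it is for paths in Theorem 3.

## References

1. T. Abrishami, M. Chudnovsky, C. Dibek, M. Pilipczuk, P. Rzążewski. Max Weight Independent Set in sparse graphs with no long claws. arXiv:2309.16995.
2. R. Bourneuf, J. Masaříková, W. Nadara, M. Pilipczuk. Graphs with no long claws: an improved bound for the analog of the Gyárfás' path argument. MFCS 2025; arXiv:2501.13907.
3. A. Brandstädt, R. Mosca. Papers on dominating induced matchings in $F$-free graphs. $P_7$: *Algorithmica* 68 (2014), 998–1018. $P_8$: *Algorithmica* 77 (2017), 1283–1302. $P_9$: arXiv:1908.00978. $P_{10}$: *Theoret. Comput. Sci.* (2024). $S_{1,2,4}$: arXiv:1706.09301. $S_{2,2,3}$: arXiv:1706.04894. $S_{1,1,5}$: arXiv:1905.05582.
4. D. M. Cardoso, N. Korpelainen, V. V. Lozin. On the complexity of the dominating induced matching problem in hereditary classes of graphs. *Discrete Appl. Math.* 159 (2011), 521–531.
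5. S. Chen, T. Jiang, Y. Zhu. Subexponential-time Exact-One Hitting Set. arXiv:2611.00994.
6. M. Chudnovsky, M. Pilipczuk, M. Pilipczuk, S. Thomassé. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs. SODA 2020.
7. M. Chudnovsky, P. Rzążewski. Max Weight Independent Set in graphs with no long claws nor large induced bicliques. arXiv:2611.00411.
8. M. Chudnovsky, P. Seymour. The three-in-a-tree problem. *Combinatorica* 30 (2010), 387–417.
9. P. Dagum, M. Luby. Approximating the permanent of graphs with large factors. *Theoret. Comput. Sci.* 102 (1992), 283–305.
10. J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards* 69B (1965), 125–130.
11. F. Galvin, I. Rival, B. Sands. A Ramsey-type theorem for traceable graphs. *J. Combin. Theory Ser. B* 33 (1982), 7–16.
12. P. Gartland, D. Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. FOCS 2020.
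13. D. L. Grinstead, P. J. Slater, N. A. Sherwani, N. D. Holmes. Efficient edge domination problems in graphs. *Inform. Process. Lett.* 48 (1993), 221–228.
14. A. Hertz, V. Lozin, B. Ries, V. Zamaraev, D. de Werra. Dominating induced matchings in graphs containing no long claw. *J. Graph Theory* 88 (2018), 18–39; arXiv:1505.02558.
15. N. Korpelainen, V. Lozin, C. Purcell. Dominating induced matchings in graphs without a skew star. *J. Discrete Algorithms* 26 (2014), 45–55.
16. V. Lozin, I. Razgon. Tree-width dichotomy. *European J. Combin.* 103 (2022).
17. M. Xiao, H. Nagamochi. Exact algorithms for dominating induced matching based on graph partition. arXiv:1408.6196.
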